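\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Hodge numbers in the Grothendieck ring via local uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

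\begin{document}

\begin{abstract}
We show that Hodge numbers in characteristic $p$ extend to the completed Grothendieck ring of varieties, provided that valuation rings are filtered colimits of smooth algebras. This was previously known assuming global resolution of singularities. Under the same local hypothesis, $K$-equivalent varieties have the same Hodge numbers, the cdh cohomology of differential forms on a proper variety is finite dimensional, and universally homeomorphic varieties can have different classes in the Grothendieck ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that two smooth proper varieties have the same class in the Grothendieck ring $K_0(\mathrm{Var}_k)$. Must they have the same Hodge numbers? In characteristic $0$ they must, by mixed Hodge theory. In characteristic $p$ the usual invariants of $K_0(\mathrm{Var}_k)$, such as point counts and $\ell$-adic cohomology, are unchanged by universal homeomorphisms, while Hodge numbers are not. Nicaise and Sebag \cite{NS} asked whether $K_0(\mathrm{Var}_k)$ can distinguish universally homeomorphic varieties at all. De Fernex and Mere asked whether $K$-equivalence preserves Hodge numbers, see \cite[Introduction]{ASS}.

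The closest earlier result is due to Annala--Satriano--Sundbo \cite{ASS}. They answer these questions assuming that every variety admits a projective birational morphism from a smooth variety. We do not settle the questions unconditionally. We show that the following local hypothesis on an algebraically closed field $k$ is enough:
\begin{equation}\tag{LU}
\text{every valuation ring over $k$ is a filtered colimit of smooth $k$-algebras.}
\end{equation}
The hypothesis of \cite{ASS} implies (LU), by the valuative criterion of properness. So does Zariski's conjecture on local uniformization, which is not known to imply resolution in higher dimensions. The smooth algebras in (LU) need not be subrings of the valuation ring, their dimensions may be unbounded, and no divisor is required to have normal crossings. The conclusion of (LU) is known for perfect valuation rings, as a consequence of Temkin's theorem \cite{Tem}.

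Write $\widehat{\mathcal M}_k$ for the completion of $K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$ along the dimension filtration.

\begin{theorem}[Main Theorem]\label{main}
Let $k$ be an algebraically closed field of characteristic $p$ satisfying \textup{(LU)}.
\begin{enumerate}
\item For every proper $k$-scheme $X$, the space $\bigoplus_{i,j}H^i_{\cdh}(X,\Omega^j)$ is finite dimensional.
\item There is a continuous additive map
\[
\Hdg\colon \widehat{\mathcal M}_k\longrightarrow \mathbb Z[v^{\pm1}](\!(u^{-1})\!)
\]
such that $\Hdg(\mathbb La)=uv\,\Hdg(a)$, and such that for smooth proper $X$
\[
\Hdg([X])=\sum_{i,j}\dim_k H^i(X,\Omega^j_X)\,u^jv^i .
\]
\end{enumerate}
\end{theorem}

By base change, part (2) applies to every subfield of $k$. Under their stronger hypothesis, the authors of \cite{ASS} also obtain multiplicativity and treat de Rham and crystalline cohomology. We make no claim about these.

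\begin{corollary}\label{cor}
Let $k$ be as above.
\begin{enumerate}
\item $K$-equivalent smooth proper $k$-varieties of any dimension have the same Hodge numbers.
\item There is a universal homeomorphism $X\to Y$ of smooth projective threefolds with $[X]\neq[Y]$ in $K_0(\mathrm{Var}_k)$, and even in $\widehat{\mathcal M}_k$.
\end{enumerate}
\end{corollary}

The hypothesis (LU) supplies no smooth compactifications, and we have to replace two of their uses. The first is the definition of logarithmic Hodge cohomology. We use instead forms with poles of order less than $1/m$ on an arbitrary compactification, and show that the resulting pro-system in $m$ is constant. The second is the construction of weight complexes. We construct pure motives modulo any given power of the Tate motive, one Tate twist at a time. These need not come from smooth proper varieties.

The weight formalism is Bondarko's \cite{Bon}, and the quotient by one Tate twist is modeled on the birational motives of Kahn--Sujatha \cite{KS}. Pairs with a modulus come from \cite{KMSY}. For forms with a modulus see Kelly--Miyazaki \cite{KeM}, and for fractional moduli see Koizumi--Miyazaki \cite{KoM}. Other extensions of logarithmic cohomology which avoid smooth compactifications appear in \cite{Hub,AHI,MRS}.

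Section \ref{weights} contains the homological algebra, and Section \ref{consequences} proves Theorem \ref{main} and Corollary \ref{cor}(1). The threefolds are constructed in Section \ref{example}.

\section{Preliminaries on pure objects}\label{weights}

This section is independent of (LU).

\begin{notation}
Let $\cC$ be a small idempotent complete triangulated category, and let $\mathcal G$ be a set of objects generating $\cC$ as a thick subcategory.
\end{notation}

\begin{definition}\label{pure}
An object $E$ of $\cC$ is
\begin{enumerate}
\item \emph{negative} if it is obtained from objects $G[i]$, with $G\in\mathcal G$ and $i\le0$, by extensions and retracts;
\item \emph{positive} if $\Hom(G,E[i])=0$ for all $G\in \mathcal G$ and $i>0$; and
\item \emph{pure} if it is both negative and positive.
\end{enumerate}
\end{definition}

If $M$ is negative and $Q$ is positive, then $\Hom(M,Q[i])=0$ for $i>0$. Bondarko's results therefore apply to pure objects in the following form.

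\begin{theorem}[{\cite[Theorem 4.3.2, Proposition 5.2.2, Theorem 5.3.1]{Bon}}]\label{bondarko}
Let $\cA\subset\cC$ be a thick subcategory generated by pure objects.
\begin{enumerate}
\item For $T\in\cA$ and $n\in\mathbb Z$ there is a triangle $T_{\le n}\to T\to T_{>n}$. Its outer terms are finite extensions of objects $P[i]$ with $P\in \cA$ pure, where $i\le n$ for the first and $i>n$ for the second. For $n\ll0$ we may take $T_{\le n}=0$. If $T$ is itself such an extension with all $i\ge n$, we may take $T_{\le n}=P[n]$ with $P$ pure.
\item The group $K_0(\cA)$ is the Grothendieck group of the pure objects of $\cA$ under direct sum.
\end{enumerate}
\end{theorem}

The next statement is how we shall produce pure objects.

\begin{proposition}\label{lifting}
Let $\cA\subset\cC$ be a thick subcategory generated by pure objects. Let $a\colon M\to Q$ be a map from a negative object to a positive object which becomes a split monomorphism in $\cC/\cA$. Then there is a map from $M$ to a pure object whose cone lies in $\cA$.
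\end{proposition}

\begin{proof}
The map from the fiber of $a$ to $M$ vanishes in $\cC/\cA$, so it factors through some $T\in\cA$. For $G\in\mathcal G$ and $i>0$, every map $G[-i]\to M$ is killed by $a$, and hence factors through $T\to M$. By Theorem \ref{bondarko}(1), it follows that $M[n]$ is positive for some $n\ge0$. We induct on $n$. If $n=0$, then $M$ is pure.

Let $n\geq1$. The composite $T_{\le -n-1}\to T\to M$ vanishes, since $M[n]$ is positive. Thus $T\to M$ factors through $T'=T_{>-n-1}$. Choose a triangle
\[
P[-n]\to T'\to T'_{>-n}
\]
with $P\in \cA$ pure. Every map $G[-n]\to M$ factors through $T'$, hence through $P[-n]$.

Let $M'$ be the cone of $P[-n]\to M$. It is an extension of $P[1-n]$ by $M$, so it is negative. For $i\geq n$ we have $\Hom(G[-i],P[1-n])=0$, and every map $G[-i]\to M$ dies in $M'$. So $M'[n-1]$ is positive. Finally $\Hom(P[-n],Q)=0$, so $a$ extends to $M'$. The extension is a split monomorphism in $\cC/\cA$, where $M\simeq M'$. Apply the induction hypothesis to $M'$.
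\end{proof}

\section{Consequences of local uniformization}\label{consequences}

\subsection{Notations and Setup}

In this section $k$ is algebraically closed of characteristic $p$ and satisfies (LU). Let $\Sch$ be the category of separated $k$-schemes of finite type. For a presheaf $F$ on $\Sch$ and a $k$-algebra $R$, we set $F(R)=\varinjlim F(\Spec\, A)$, the colimit running over maps $A\to R$ with $A$ of finite type. We use the same convention on $\Sch/X$.

Evaluation at henselian valuation rings gives a conservative family of points for the cdh topology \cite{GK}. A presheaf is a cdh sheaf exactly when it sends $\emptyset$ to the final object, and Nisnevich squares and abstract blow-up squares to pullbacks. Such a presheaf satisfies descent for all cdh hypercovers \cite{Voe}.

We write $\Omega^j$ also for the cdh sheafification of K\"ahler $j$-forms over $k$. Its stalk at a henselian valuation ring $V$ is $\Omega^j_V$. By (LU) this module is flat, hence torsion-free.

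\begin{lemma}\label{hypercover}
Every $X\in\Sch$ has a cdh hypercover by smooth affine schemes, and every cdh hypercover is refined by one of these.
\end{lemma}

\begin{proof}
By (LU), the sieve generated by all maps from smooth affine schemes to $X$ is surjective on stalks, so it is a covering sieve. As cdh covers may be taken finite, a single smooth affine $S\to X$ is an epimorphism of sheaves. Apply this successively to the matching objects.
\end{proof}

\subsection{Descent for Differential Forms}

We use the following comparison of Elmanto--Morrow \cite[\S6]{EM}: on smooth $k$-schemes, the functor $S\mapsto R\Gamma_{\mathrm{\acute et}}(S,\Omega^j_{\log})$ is the restriction of a cdh sheaf on $\Sch$, namely a shift of cdh-sheafified mod $p$ syntomic cohomology.

\begin{proposition}\label{descent}
For smooth $S$ we have $R\Gamma_{\mathrm{Zar}}(S,\Omega^j)\simeq R\Gamma_{\cdh}(S,\Omega^j)$. Moreover $X\mapsto\bigoplus_jR\Gamma_{\cdh}(X,\Omega^j)[-j]$ satisfies the K\"unneth formula on $\Sch$.
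\end{proposition}

\begin{proof}
We may take $S$ affine. Fix a cdh hypercover $S_\bullet\to S$ by smooth affine schemes. For a presheaf $G$ of abelian groups, let $h^i(G)$, $i\ge-1$, be the cohomology of the augmented complex $G(S)\to G(S_\bullet)$. By Lemma \ref{hypercover} and Verdier's hypercovering theorem, it suffices to show that $h^i(\Omega^j)=0$ for all $i$ and $j$.

Write $Z^j$ and $B^j$ for closed and exact forms, and $C$ for the Cartier operator. For a smooth algebra $R$, the complex
\[
1-C\colon Z^j_{R[t]}\longrightarrow\Omega^j_{R[t]}
\]
computes $R\Gamma_{\mathrm{\acute et}}(\mathbb A^1_R,\Omega^j_{\log})$. Give $t$ and $dt$ degree $1$. The part in degrees $1,p,p^2,\dots$ is a functorial direct summand. On it $C$ lowers degrees, so $1-C$ is injective. Call the cokernel $G^j(R)$. Descent along $S_\bullet\times\mathbb A^1$ gives $h^i(G^j)=0$ for all $i$.

The degree filtration on $G^j$ has as graded pieces the homogeneous parts of $\Omega^j_{R[t]}/Z^j_{R[t]}$. In degree $1$ this is $\Omega^j_R$, via $t\omega+dt\wedge\eta\mapsto\omega-d\eta$. In each higher degree it is $B^{j+1}_R\oplus B^j_R$.

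Assume inductively that $h^{i-1}$ vanishes on every $\Omega^j$ and every $B^j$, which is vacuous for $i=-1$. Then $h^{i-1}(G^j/\Omega^j)=0$, so $h^i(\Omega^j)$ injects into $h^i(G^j)=0$. By the Cartier isomorphism, $\Omega^j/B^j$ is an extension of $B^{j+1}$ by $\Omega^j$. Hence $h^{i-1}(\Omega^j/B^j)=0$, and $h^i(B^j)$ injects into $h^i(\Omega^j)=0$. This completes the induction.

The K\"unneth formula holds for smooth schemes, by the first assertion. The general case follows by taking the product of two hypercovers as in Lemma \ref{hypercover}.
\end{proof}

\subsection{Forms with Small Poles}

Below, $m$, $m'$ and $n$ denote positive integers prime to $p$. Let $V$ be a valuation ring over $k$ with fraction field $K$, and let $0\neq f\in V$. Let $\Lambda_f\subset\Omega^*_{V[1/f]}$ be the $V$-subalgebra generated by $\dlog u$ for $u\in V[1/f]^\times$. It contains $\Omega^*_V$, because one of $b$ and $1+b$ is a unit for each $b\in V$.

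\begin{lemma}\label{kernel}
The kernel of $\Omega^*_V\to\Omega^*_{V/\sqrt{fV}}$ is $\sqrt{fV}\cdot\Lambda_f$.
\end{lemma}

\begin{proof}
We may assume $f$ is not a unit, so that $\mathfrak p=\sqrt{fV}$ is prime. The kernel is the ideal generated by $\mathfrak p$ and $d\mathfrak p$. Any $a\in\mathfrak p$ can be written $bc$ with $b\in V$, and with $c\in\mathfrak p$ dividing $f$. Then $da=c(db+b\dlog c)$ lies in $\mathfrak p\Lambda_f$.

Conversely, consider $\omega=a\dlog u_1\wedge\dots\wedge\dlog u_j$ with $0\neq a\in\mathfrak p$. Inverting some $u_i$, we may assume that each $u_i$ lies in $V$. It then divides a power $a^e$. In a finitely generated totally ordered abelian group, any finite set of nonnegative elements lies in the monoid generated by a basis of positive elements (Perron's algorithm \cite{Zar}). So there are $t_1,\dots,t_r\in V$ with independent values such that $a$, the $u_i$ and the $a^e/u_i$ are units times monomials in the $t_l$. Every $t_l$ occurring in some $u_i$ occurs in $a$, so $\omega\in\Omega^j_V$. Some $t_l$ occurring in $a$ lies in $\mathfrak p$, and each term of $\omega$ is a multiple of $t_l$ or $dt_l$. So $\omega$ lies in the kernel.
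\end{proof}

\begin{definition}
Set
\[
F(V,f,m)=\{a\in K: a^mf\in\sqrt{fV}\}\cdot\Lambda_f\subset\Omega^*_{V[1/f]},\qquad F(V,0,m)=0 .
\]
Let $X\in\Sch$, let $I$ be a coherent ideal, and let $U$ be the complement of its zero locus. We define $F(X,I,m)$ to be the set of $\omega\in H^0_{\cdh}(U,\Omega^*)$ which pull back into $F(V,f,m)$ for every henselian valuation ring $V$ over $X$, where $fV=IV$.
\end{definition}

Directly from the definition, $F(V,f^n,mn)=F(V,f,m)$, and
\begin{equation}\label{monotone}
F(V,f,m)\subset F(V,ff',m),\qquad F(V,f,m)\wedge F(V,f',m)\subset F(V,ff',m).
\end{equation}
The rule $Y\mapsto F(Y,I\mathcal O_Y,m)$ is a graded cdh sheaf $F_{I,m}$ on $\Sch/X$. It vanishes on schemes lying over $X\setminus U$. Its stalk at $V$ is $F(V,f,m)$, since the conditions $u\in V[1/f]^\times$ and $(a^mf)^e\in fV$ descend to a finitely generated subring. Put
\[
\mathrm H(X,I,m)=\bigoplus_j R\Gamma_{\cdh}(X,F^j_{I,m})[-j].
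\]
We regard this as an object of the graded derived $\infty$-category $D(k)^{\mathrm{gr}}$, with the $j$-th summand in weight $-j$. By descent for abstract blow-ups, it is unchanged by a proper map $X'\to X$ which is an isomorphism over $U$.

\begin{lemma}\label{kummer}
Suppose $I$ is generated by $f=f_1\cdots f_r$. Let $q\colon Y\to X$ be defined by $z_i^m=f_i$ for $1\le i\le r$. Put $z=z_1\cdots z_r$ and $\partial Y=\{z=0\}$. Then multiplication by $z$ identifies $R\Gamma_{\cdh}(X,F^j_{I,m})$ with the summand of the fiber of
\[
R\Gamma_{\cdh}(Y,\Omega^j)\to R\Gamma_{\cdh}(\partial Y,\Omega^j)
\]
on which $\mu_m^r$ acts as it does on $z$.
\end{lemma}

\begin{proof}
Forming the fiber after every base change gives a cdh sheaf of complexes on $\Sch/X$. It maps to the direct image of $\Omega^j$ from $q^{-1}(U)$. It suffices to show that its stalks lie in degree $0$, and that this map identifies the given summand with $zF^j(V,f,m)$. If $f=0$ in $V$, both vanish.

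Otherwise, let $W$ be the integral closure of $V$ in the \'etale algebra $K[z_1,\dots,z_r]$. It is a finite product of henselian valuation rings, and $\Spec\,W$ is a limit of finite modifications of $Y_V$ along $f=0$. So the stalk is
\[
N=\ker\bigl(\Omega^*_W\to\Omega^*_{W/\sqrt{fW}}\bigr),
\]
in degree $0$. We claim that $N=\sqrt{fW}\cdot\Lambda_f$, with $\Lambda_f$ formed over $V$.

Lemma \ref{kernel}, applied to the factors of $W$, gives one inclusion. For the other, note that $W$ and $\sqrt{fW}$ are spanned by eigenvectors of $\mu_m^r$. An eigenvector $x\in W$ is a $K$-multiple of a monomial $z^\alpha$. So $x=bw$ with $b\in V$ and $w\in W[1/f]^\times$, where $w$ is either $x$ or $fz^\alpha$. Then
\[
dx=w\bigl(db+\tfrac bm\dlog w^m\bigr)\in w\Lambda_f,
\]
and $w\in\sqrt{fW}$ if $x\in\sqrt{fW}$. This proves the claim. Finally, for $a\in K$ we have $az\in\sqrt{fW}$ if and only if $a^mf\in\sqrt{fV}$.
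\end{proof}

The triples $(X,I,m)$ form a category $\mathcal T$. A morphism $(X',I',m')\to(X,I,m)$ is a map $X'\to X$ such that $I'^{\,m}V\subset I^{m'}V$ for every valuation ring $V$ over $X'$. It has a symmetric monoidal structure
\[
(X,I,m)\otimes(X',I',m')=(X\times X',\,I^{m'}I'^{\,m},\,mm').
\]
By \eqref{monotone}, $\bigoplus F^j[-j]$ is a lax symmetric monoidal presheaf on $\mathcal T$. Its derived sheafification, for cdh covers with the induced ideals, is $\mathrm H$. These covers are stable under $\otimes$, so $\mathrm H$ is lax symmetric monoidal too.

\begin{lemma}\label{kunneth}
The functor $\mathrm H\colon\mathcal T^{\mathrm{op}}\to D(k)^{\mathrm{gr}}$ is symmetric monoidal.
\end{lemma}

\begin{proof}
Since $(X,I,m)\simeq(X,I^n,mn)$, we may assume that the two factors have the same $m$. After blowing up the ideals and passing to open covers, we may assume $I=(f)$ and $I'=(f')$. Apply Lemma \ref{kummer} with $r=1$ to each factor, obtaining $Y$ and $Y'$, and with $r=2$ to the product, obtaining $Y\times Y'$. The claim becomes a summand of the K\"unneth formula for the pairs $(Y,\partial Y)$ and $(Y',\partial Y')$. That formula follows from Proposition \ref{descent} and descent for the closed cover of $\partial(Y\times Y')$ by $\partial Y\times Y'$ and $Y\times\partial Y'$.
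\end{proof}

We now let $m$ grow. Choose a small thick tensor subcategory $\mathcal V\subset D(k)^{\mathrm{gr}}$ containing all values of $\mathrm H$ and all finite dimensional objects. Set $\mathcal W=\mathrm{Ind}(\mathcal V^{\mathrm{op}})=\mathrm{Pro}(\mathcal V)^{\mathrm{op}}$.

\begin{proposition}\label{psi}
There is a symmetric monoidal functor $\Psi\colon\Sch\to\mathcal W$ with the following properties.
\begin{enumerate}
\item If $U$ is open in a proper scheme $X$ and $I$ defines $X\setminus U$, then $\Psi(U)$ is the pro-object $\{\mathrm H(X,I,m)\}_m$, indexed by divisibility.
\item The map $\Psi(\mathbb A^1)\to\Psi(\Spec\,k)$ is an equivalence.
\item $\Psi$ sends Nisnevich squares and abstract blow-up squares to pushouts.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ind-object $\{(X,I,m)\}_m$ of $\mathcal T$ depends only on the pair $(X,U)$. It is functorial for maps of pairs: if $U'$ maps to $U$, then $I\mathcal O_{X'}$ contains a power of $I'$. It is also compatible with products. So Lemma \ref{kunneth} gives a symmetric monoidal functor from pairs to $\mathcal W$.

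This functor inverts the maps of pairs which are isomorphisms on the open parts. Indeed, replacing $X$ by the closure of $U$ does not change $\mathrm H$, and we are then reduced to a proper map which is an isomorphism over $U$. These maps admit a calculus of right fractions and are stable under products. By Nagata's theorem the localization at them is $\Sch$. This defines $\Psi$.

(2) Take $X=\mathbb P^1$, and apply Lemma \ref{kummer} to a coordinate $f$ at $\infty$. The relevant summands of $zk[z]$ and $k[z]dz$ are $zk[f]$ and $zk[f]\dlog f$. So $\mathrm H(X,I,m)$ is the Zariski cohomology of $\mathcal O\oplus\Omega^1(\log\infty)[-1]$, which is $k$.

(3) Let $U'\to U$ be proper and an isomorphism outside a closed subset $Z$. Compactify it to $X'\to X$ with $X'_U=U'$. This is an abstract blow-up with center $\overline Z\cup(X\setminus U)$, and we apply cdh descent to each $F_{I,m}$.

Now let $U'\to U$ be \'etale, and let $Z\subset U$ be a closed subscheme whose preimage $Z'$ maps isomorphically to $Z$. Compactify to $X'\to X$. The sets $Z'$ and $B=X'_U\setminus U'$ are closed and disjoint in $X'_U$. After blowing up $X'$ over $X\setminus U$, their closures are disjoint. The open set $Y=X'\setminus\overline B$ then contains $\overline{Z'}$, and $Y_U=U'$.

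By Raynaud--Gruson \cite[Th\'eor\`eme 5.2.2]{RG}, after a blow-up of $X$ away from $U$ and passage to strict transforms, $Y\to X$ is flat. Give $\overline Z$ and $\overline{Z'}$ the structure of schematic closures. By flatness $Z'$ is schematically dense in $Y\times_X\overline Z$, so this fiber product is $\overline{Z'}$. Thus $\overline{Z'}\to\overline Z$ is proper, flat and an isomorphism over a dense open set. It is therefore an isomorphism. It follows that $Y\to X$ is \'etale along $\overline{Z'}$, and we replace $Y$ by its \'etale locus.

Let $J$ and $J'$ be the ideals of $\overline Z$ and $\overline{Z'}$. Let $I'$ be the product of $I\mathcal O_{X'}$ with an ideal defining $X'\setminus Y$, so that $I'$ defines $X'\setminus U'$. The cones of
\[
F_{I,m}\to F_{IJ,m}\qquad\text{and}\qquad F_{I',m}\to F_{I'J',m}
\]
vanish away from $\overline Z$ and $\overline{Z'}$ respectively, and they agree on $Y$. By Nisnevich excision, each has the same cohomology as its restriction to $Y$. This gives the required square for every $m$.
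\end{proof}

\subsection{The Hodge Realization}

We use the six operations on the stable motivic homotopy category \cite{CD}. Write $E\{1\}=E(1)[2]$. For $\pi\colon X\to\Spec\,k$ in $\Sch$, put $M(X)=\pi_!\pi^!\one$. For smooth $X$ this is $\Sigma^\infty X_+$.

For every $E\in\SH(k)$, localization and base change show that the covariant functor $X\mapsto\pi_!\pi^!E$ sends Nisnevich squares and abstract blow-up squares to pushouts. It therefore sends cdh hypercovers to colimits. In particular $M(X)$ is effective, by Lemma \ref{hypercover}. Stratifying $X$ by smooth connected schemes $Z$ with trivial tangent bundle, we also see that
\begin{equation}\label{strata}
\pi_!\one\ \text{ is a finite extension of the objects }\ M(Z)\{-\dim Z\}.
\end{equation}
Under resolution of singularities, the next statement is due to Riou \cite{Riou}.

\begin{lemma}\label{rigid}
For proper $X$, the object $M(X)$ is dualizable with dual $\pi_!\one$. Every compact object of $\SH(k)$ is dualizable.
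\end{lemma}

\begin{proof}
The natural map $\pi_!\pi^!\one\otimes E\to\pi_!\pi^!E$ is an equivalence for smooth $X$. By Lemma \ref{hypercover} it is an equivalence for every $X$. For proper $X$ it is the canonical map
\[
\underline{\Hom}(\pi_!\one,\one)\otimes E\to\underline{\Hom}(\pi_!\one,E),
\]
which proves the first claim. By compactification and localization, $\pi_!\one$ is dualizable for every $X$. Hence $M(S)$ is dualizable when $S$ is smooth with trivial tangent bundle. Twists of these objects generate the compact objects.
\end{proof}

Let $\cD$ be the category of modules over the motivic cohomology spectrum $H\mathbb Z$. We keep the notation $M(X)$ and $\pi_!\one$ for the associated free modules. Let $\cD^{\eff}$ be the localizing subcategory generated by the $M(S)$ with $S$ smooth.

\begin{proposition}\label{realization}
Theorem \ref{main}(1) holds. Moreover there is a colimit preserving symmetric monoidal functor $\Phi\colon\cD\to D(k)^{\mathrm{gr}}$ such that:
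\begin{enumerate}
\item $\Phi$ sends compact objects to finite dimensional objects;
\item $\Phi(\cD^{\eff})$ lies in weights $\geq0$, and $\Phi(\one\{1\})$ is $k[2]$ in weight $1$; and
\item for smooth proper $X$, the weight $j$ part of $\Phi(M(X))$ is dual to $R\Gamma(X,\Omega^j_X)[-j]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The reduced Hodge cohomology of $\mathbb P^1$ is invertible. By Proposition \ref{psi} and the universal property of $\SH(k)$ \cite{Rob}, the restriction of $\Psi$ to smooth schemes extends to a colimit preserving symmetric monoidal functor $\SH(k)\to\mathcal W$.

The unit of $\mathcal W$ is compact. So a dualizable object of $\mathcal W$ is compact, lies in $\mathcal V^{\mathrm{op}}$, and is finite dimensional. By Lemma \ref{rigid}, compact objects of $\SH(k)$ have finite dimensional images. By Lemma \ref{hypercover} and Proposition \ref{psi}(3), the image of $M(X)$ is $\Psi(X)$ for every $X$. For proper $X$ this is $\bigoplus_jR\Gamma_{\cdh}(X,\Omega^j)[-j]$, which proves Theorem \ref{main}(1).

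Take $k$-linear duals on compact objects and extend by colimits. This gives a symmetric monoidal functor $\Phi_0\colon\SH(k)\to D(k)^{\mathrm{gr}}$ with the analogues of (1)--(3). Since $H\mathbb Z$ is the zeroth slice of $\one$ \cite{Lev}, the commutative algebra $\Phi_0(H\mathbb Z)$ lies in weights $\geq0$ and is $k$ in weight $0$. Projection to weight $0$ is thus an augmentation, and we set $\Phi(E)=\Phi_0(E)\otimes_{\Phi_0(H\mathbb Z)}k$.
\end{proof}

\subsection{Pure Motives Modulo Tate Twists}

Let $\cD_N=\cD^{\eff}/\cD^{\eff}\{N\}$, and let $\cC_N$ be its category of compact objects. Let $f_N$ be the right adjoint to the inclusion $\cD^{\eff}\{N\}\subset\cD$, and let $\nu_NE$ be the cone of $f_NE\to E$. Then $\Hom_{\cD_N}(A,E)=\Hom_{\cD}(A,\nu_NE)$.

We apply Definition \ref{pure} to $\cC_N$, with $\mathcal G$ the set of $M(S)$ for smooth $S$. We define positive objects of $\cD^{\eff}$ by the same vanishing condition. Note that $M(S)\{c\}$ is a summand of $M(S\times\mathbb P^c)$ for $c\geq0$.

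\begin{lemma}\label{positive}\leavevmode
\begin{enumerate}
\item For proper $X$, the object $M(X)\in\cD^{\eff}$ is compact and positive.
\item If $E\in\cD^{\eff}$ is positive, so are $E\{1\}$ and $\nu_NE$.
\item The quotient functor $\cC_{N+1}\to\cC_N$ and the twist $\{1\}\colon\cC_N\to\cC_{N+1}$ preserve pure objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{rigid} gives compactness and the formula
\[
\Hom(M(S),M(X)[i])=\Hom(M(S)\otimes\pi_!\one,\one[i]).
\]
This vanishes for $i>0$ by \eqref{strata}, because $H^{2d+i}(S\times Z,\mathbb Z(d))=0$.

(2) By the coniveau spectral sequence, $E\{1\}$ is positive if, for $c\geq0$ and $i>0$, the presheaf
\[
S\longmapsto\Hom(M(S)\{c\},E\{1\}[i])
\]
vanishes on function fields. For $c\geq1$ this follows from the positivity of $E$. For $c=0$ we use that an effective spectrum is very effective if and only if its homotopy sheaves $\underline\pi_i(-)_0$ vanish for $i<0$ \cite[Proposition 4]{Bac}. So $E$ is very effective, hence so is $E\{1\}$, and the required vanishing holds.

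By adjunction, $f_0(E\{-N\})$ is positive. Its twist $f_NE$ is then positive by what we just proved. So is $\nu_NE$, an extension of $f_NE[1]$ by $E$.

(3) Both functors preserve negative objects. An object $E$ of $\cC_N$ is positive exactly when $\nu_NE$ is, so they preserve positive objects by (2).
\end{proof}

\begin{lemma}\label{split}
Every smooth connected scheme $S$ has a dense open subset $U$ with a compactification $X$ such that $M(U)\to M(X)$ is a split monomorphism in $\cD_1$.
\end{lemma}

\begin{proof}
For $Y\in\Sch$, let $E(Y)$ be the spectrum of maps from $M(Y)$ to $\nu_1M(S)$. By homotopy purity, dense open immersions of smooth schemes become isomorphisms in $\cD_1$, so $E$ inverts them.

Let $K=k(S)$, and let $V$ be a valuation ring of $K$ over $k$. By (LU), $V$ is a filtered colimit of smooth domains $A$. For $0\neq f\in V$, the ring $V[1/f]$ is the colimit of the $A[1/f]$, so $E(V)\simeq E(V[1/f])$. Hence $E(V)\simeq E(K)$.

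The Riemann--Zariski space of $K/k$ is the limit of the proper models $X$ of $K$. Taking the colimit of $E$ over these models gives a sheaf of spectra on it, with stalks $E(V)$ and global sections $\varinjlim E(X)$. The space is irreducible, so the constant sheaf $E(K)$ takes the value $E(K)$ on every nonempty open set. The natural map to this constant sheaf is an equivalence on stalks. It is thus an equivalence, because a spectral space of finite Krull dimension has finite homotopy dimension \cite[Theorem 3.12]{CM}. We conclude that
\[
\varinjlim\nolimits_XE(X)\simeq E(K).
\]
So the canonical map $M(S)\to\nu_1M(S)$, restricted to a small enough $U$, extends to some proper model $X$. This is the desired retraction.
\end{proof}

\begin{proposition}\label{generated}
The pure objects generate $\cC_N$ as a thick subcategory.
\end{proposition}

\begin{proof}
We induct on $N$, starting from $\cC_0=0$. The twist identifies $\cC_{N-1}$ with a thick subcategory $\cA\subset\cC_N$. It is generated by pure objects, by induction and Lemma \ref{positive}(3). The functor $\cC_N/\cA\to\cD_1$ is fully faithful, by the Neeman--Thomason localization theorem.

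Let $S$, $U$ and $X$ be as in Lemma \ref{split}. In $\cC_N$ the object $M(U)$ is negative, and $M(X)$ is positive by Lemma \ref{positive}. By Proposition \ref{lifting}, $M(U)$ lies in the thick subcategory generated by pure objects. So does $M(S)$, since the cone of $M(U)\to M(S)$ lies in $\cA$.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is in Proposition \ref{realization}. For part (2), let $0\le j<N$. By Proposition \ref{realization}, the weight $j$ part $\Phi(-)_j$ of $\Phi$ factors through $\cD_N$, and is finite dimensional on $\cC_N$. The function
\[
P\longmapsto\dim_kH_{i+j}(\Phi(P)_j)
\]
on pure objects is additive in direct sums. By Proposition \ref{generated} and Theorem \ref{bondarko}(2), it extends to $K_0(\cC_N)$. We obtain an invariant $e^{j,i}$ of compact objects of $\cD^{\eff}$ which is additive in triangles. Put $e^{j,i}=0$ on these objects for $j<0$.

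By Lemma \ref{positive}(3), $e^{j,i}$ does not depend on $N$, and $e^{j,i}(E\{1\})=e^{j-1,i-1}(E)$. Every compact object of $\cD$ has an effective twist, so this rule extends the $e^{j,i}$ to all compact objects. Define
\[
\Hdg([X])=\sum_{i,j}e^{-j,-i}(\pi_!\one)\,u^jv^i .
\]
For each $j$ only finitely many $i$ contribute. By \eqref{strata}, only $j\le\dim X$ contribute. The localization triangle gives the scissor relation. Replacing $X$ by $X\times\mathbb A^1$ twists $\pi_!\one$ by $\{-1\}$, which multiplies the sum by $uv$. So $\Hdg$ extends to $K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$, and then by continuity to $\widehat{\mathcal M}_k$.

Let $X$ be smooth, proper and connected of dimension $d$. Then $M(X)$ is pure in every $\cC_N$, and $\pi_!\one\simeq M(X)\{-d\}$ in $\cD$. By Proposition \ref{realization}(3), the coefficient of $u^jv^i$ is $\dim H^{d-i}(X,\Omega_X^{d-j})$. By Serre duality this equals $\dim H^i(X,\Omega^j_X)$.
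\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(1)]
Let $X$ and $Y$ be $K$-equivalent. By definition there are proper birational maps $f\colon Z\to X$ and $g\colon Z\to Y$ from a normal variety such that $f^*\omega_X=g^*\omega_Y$ inside the sheaf of rational top forms. Thus $f$ and $g$ have the same Jacobian order along every arc of $Z$ whose generic point lies in their common isomorphism locus. The change of variables formula for motivic integrals \cite[Chapter 6]{CNS} expresses both $[X]$ and $[Y]$ as the same integral over the arcs of $Z$. Hence $[X]=[Y]$ in $\widehat{\mathcal M}_k$, and we apply $\Hdg$.
\end{proof}

\section{Universally homeomorphic threefolds}\label{example}

To prove Corollary \ref{cor}(2), we need a universal homeomorphism which changes a Hodge number. Examples are given in \cite{ASS}; we include a short one which works for every $p$.

Let $m=p+1$, and let $C$ be the smooth projective Fermat curve $x^m+y^m=1$. Let $\zeta\in G=\mu_m(k)$ act by $y\mapsto\zeta y$. Write $C'$ for the same curve with the inverse action. As $\zeta^p=\zeta^{-1}$, the map $(x,y)\mapsto(x^p,y^p)$ is an equivariant universal homeomorphism $C\to C'$.

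Let $G$ act on an elliptic curve $A$ through translation by a point of order $m$. The diagonal actions below are free, so we obtain a universal homeomorphism of smooth projective threefolds
\[
X=(C\times C\times A)/G\longrightarrow Y=(C\times C'\times A)/G .
\]

\begin{proposition}\label{threefolds}
We have $\dim H^0(X,\Omega^2_X)<\dim H^0(Y,\Omega^2_Y)$.
\end{proposition}

\begin{proof}
For $b\in\mathbb Z/m$, let $n_b$ be the multiplicity of the character $\zeta\mapsto\zeta^b$ in $H^0(C,\Omega^1_C)$. This space has the basis $x^{a-1}y^{b-m}dx$, where $a,b\geq1$ and $a+b\le m-1$. So $n_0=0$, $n_1=m-2>0$ and $n_{-1}=0$.

Forms on $X$ and $Y$ are the invariant forms on the two products. Since $n_0=0$ and $G$ acts trivially on $H^0(A,\Omega^1_A)$, no invariant $2$-form involves $A$. Therefore
\[
\dim H^0(Y,\Omega_Y^2)-\dim H^0(X,\Omega_X^2)=\sum_bn_b^2-\sum_bn_bn_{-b}=\frac12\sum_b(n_b-n_{-b})^2>0 .\qedhere
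\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(2)]
By Proposition \ref{threefolds} and Theorem \ref{main}(2), we have $\Hdg([X])\neq\Hdg([Y])$.
\end{proof}

\end{document}
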